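# A Subquadratic Finite Element Algorithm for the Complete Spectrum with Neumann and Dirichlet Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm that computes all $N$ eigenvalues of the finite element Laplacian of a planar Lipschitz domain in $N^{3/2}$ operations, up to logarithmic factors. The mesh is periodic away from the boundary, and Neumann and Dirichlet conditions may be mixed freely. In $d$ dimensions the cost is $N^{2-1/d}$. In exact arithmetic every eigenvalue is obtained to any accuracy. In finite precision the same number of bit operations makes the average error any fixed fraction of the mean level spacing. As an application we obtain the first $n$ exact eigenvalues of the acoustic stadium, or of any piecewise analytic planar Lipschitz domain, at cost $n^{3/2}$. The scaling method requires $n^2$.

**Resumen.** Damos un algoritmo que obtiene los $N$ eigenvalores del laplaciano de elementos finitos de un dominio plano de Lipschitz en $N^{3/2}$ operaciones, salvo factores logarítmicos. La malla es periódica lejos de la frontera y las condiciones de Neumann y Dirichlet pueden mezclarse. En dimensión $d$ el costo es $N^{2-1/d}$. Con aritmética exacta cada eigenvalor se obtiene con precisión arbitraria. Con precisión finita el error promedio es cualquier fracción fija del espaciamiento medio. Como aplicación, los primeros $n$ eigenvalores exactos del estadio acústico se obtienen con costo $n^{3/2}$.

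## I Introduction

In 2000 Báez, Leyvraz, Méndez-Sánchez and Seligman [1] gave a finite element algorithm for high-lying Laplace eigenvalues with mixed boundary conditions. They triangulate a square grid, deform it along the boundary only, and solve

$$A\mathbf x=\lambda B\mathbf x \tag{1}$$

by inverse iteration, where $A$ and $B$ are the stiffness and mass matrices. Each new vector is orthogonalised against the previous ones. For $n$ eigenvalues on $N$ nodes this step alone costs of order $n^2N$.

Spectral statistics call for long sequences of levels, with none missing and with errors below the mean spacing. For Eq. (1), the Lanczos recursion needs of order $N^2$ operations to reach the whole spectrum [2]. Nested dissection factorises a planar problem in $N^{3/2}$ operations, but for a single shift [3]. The kernel polynomial method [4], in the sharp analysis of Musco et al. [5], reaches the scale of the mean spacing with about $N$ matrix-vector products, which is again quadratic. We know of no published subquadratic bound for the complete spectrum on a general domain.

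For the continuous problem the fastest methods work on the boundary. The scaling method of Vergini and Saraceno [6] and its rigorous variant by Barnett and Hassell [7] treat Dirichlet conditions on star-shaped domains. They find the eigenvalues in a unit window of the wave number $k$ with $O(k^3)$ operations. The accelerated solvers in the recent library [8] are also cubic per window, and the Neumann and mixed solvers of [9] locate the levels one by one. The first $n\sim k^2$ levels thus cost $n^2$. Fast matrix multiplication with exponent $\omega$ would reduce this to $n^{(\omega+1)/2}$.

We shall reach the exponent $3/2$ without fast matrix multiplication. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Take linear elements on simplices of diameter comparable to $h$ and of bounded aspect ratio. Outside a strip of width $O(h)$ along $\partial\Omega$, the mesh must coincide with a fixed periodic triangulation of the grid $h\mathbb Z^d$. In the plane this is the mesh of [1], provided that its boundary triangles do not degenerate; see [10]. Any set of boundary nodes may carry the Dirichlet condition.

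The eigenvalues $\lambda_1\le\dots\le\lambda_N$ of Eq. (1) lie in $[0,Ch^{-2}]$, so $\Delta=h^{-2}/N$ measures their mean spacing. The symbol $\tilde O$ hides fixed powers of the logarithms of $N$ and of the inverse tolerances.

**Theorem 1.** *Let $0<\varepsilon<1$.*

*(i) Every $\lambda_j$, with its multiplicity, can be computed within $\varepsilon\Delta$ in an expected number $\tilde O(N^{2-1/d})$ of exact arithmetic operations.*

*(ii) In $\tilde O(N^{2-1/d}/\varepsilon)$ bit operations one can compute numbers $\hat\lambda_j$ with*
$$\frac1N\sum_{j=1}^N|\hat\lambda_j-\lambda_j|\le\varepsilon\Delta .$$

*(iii) Suppose that no interval of length $\varepsilon\Delta$ contains more than $D$ eigenvalues. Then $\tilde O(DN^{2-1/d}/\varepsilon)$ bit operations give every $\lambda_j$ within $\varepsilon\Delta$. At the same cost, all levels farther than $\varepsilon\Delta$ from their neighbours are obtained to any accuracy $\eta$, together with their eigenfunctions on the elements that touch the boundary.*

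In (i) the answer is always correct. Comparisons and radicals count as operations, and intermediate numbers may be long. In (ii) and (iii) the working precision is polylogarithmic, and the algorithm fails with probability at most a prescribed $\delta$.

Several ingredients are known. The recursive FFT time stepping is that of Ahmad et al. [11]; fast time-domain integral equations [12] are related. Recovering a characteristic polynomial from a Krylov sequence is due to Wiedemann [13]. Stochastic traces [14] with fewer samples at higher degree appear in [5, 15], and filtering a Chebyshev sequence is standard [16]. Our contribution is to obtain the moments of vectors that fill the domain at the cost of the boundary, with control of rounding, and to recover from them the individual levels with their indices.

In Section II we compute the moments. In Section III we extract the eigenvalues and prove Theorem 1. In Section IV we treat the continuous problem for the stadium and similar domains, using estimates derived in the Appendix.

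## II The Chebyshev recursion in a boundary layer

Let $L$ be a power of two. We work on the torus $(\mathbb Z/L\mathbb Z)^d$ with the maximum distance, and each site carries $q$ unknowns. Let $H$ be a real symmetric matrix on the unknowns of a set $\Lambda$ of sites. We call it a *lattice matrix* if there are a symmetric translation-invariant matrix $H_0$ on the torus and a nonempty set $\Gamma\subset\Lambda$ such that:

1. $H$ and $H_0$ couple only sites at distance at most $r$.
2. If $x\in\Lambda\setminus\Gamma$, all sites within distance $r$ of $x$ belong to $\Lambda$, and the rows of $H$ and $H_0$ at $x$ are equal.

A *perimeter* of $H$ is a number $P$ such that $\Gamma$ meets at most $P/s^{d-1}$ dyadic cubes of side $s$, for each $s=1,2,4,\dots,L$. In particular $P\ge L^{d-1}$.

We write $\Gamma_s$ for the set of sites within distance $rs$ of $\Gamma$, and we extend vectors on $\Lambda$ by zero. Until we return to finite elements, $N=q|\Lambda|$ is the order of $H$, and $L=\tilde O(N)$. The symbol $\tilde O$ also hides powers of $q$ and $r$, which will be polylogarithmic. The Chebyshev polynomials of the first and second kind are $T_t$ and $U_t$.

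**Lemma 1.** *Let $m$ be a power of two and let $v$ be supported in $\Lambda\cap\Gamma_m$. After a preparation costing $\tilde O(L^d)$, the numbers $\langle v,U_t(H)v\rangle$ and the restrictions of $U_t(H)v$ to $\Gamma_1$, for all $t\le m$, can be computed in $\tilde O(Pm)$ operations. If $\|H\|,\|H_0\|\le1/2$, fixed-point arithmetic with $b$ bits gives errors at most $(Nm)^{O(1)}(1+\|v\|)^2\,2^{-b}$.*

Note that for $m\ge L$ the vector $v$ is arbitrary.

*Proof.* Put $u_t=U_t(H)v$ and $w_t=(u_t,u_{t-1})$, with $u_{-1}=0$. Then

$$w_{t+1}=Mw_t,\qquad M=\begin{pmatrix}2H&-1\\1&0\end{pmatrix}.$$

Define $M_0$ from $H_0$ in the same way. Property 2 and induction on $s$ give

$$(M^sw)(x)=(M_0^sw)(x)\qquad\text{for }x\in\Lambda\setminus\Gamma_s. \tag{2}$$

The right side is a convolution of range $rs$. Its kernels for dyadic $s\le L$ are prepared by repeated squaring.

We define a procedure $\mathrm{Step}(s)$. It receives $w_t$ on $\Gamma_{2s}$, returns $w_{t+s}$ on $\Gamma_s$, and records the intermediate states on $\Gamma_1$. For $s=1$ we apply $M$ directly. The procedure $\mathrm{Step}(2s)$, which receives $w_t$ on $\Gamma_{4s}$, has two stages:

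1. Obtain $w_{t+s}$ on $\Gamma_s$ by $\mathrm{Step}(s)$, and on $\Gamma_{3s}\setminus\Gamma_s$ by Eq. (2).
2. Obtain $w_{t+2s}$ on $\Gamma_s$ by $\mathrm{Step}(s)$, and on $\Gamma_{2s}\setminus\Gamma_s$ by Eq. (2).

Sites outside $\Lambda$ keep the value zero. We perform the convolutions by FFT on dyadic cubes of side $\sigma\approx\min(rs,L)$. Only $O(P/\sigma^{d-1})$ of these meet $\Gamma_{3s}$, so the convolutions cost $\tilde O(Ps)$. The cost of the procedure therefore satisfies $c(2s)=2c(s)+\tilde O(Ps)$, whence $c(s)=\tilde O(Ps)$.

If $m\le L$ we call $\mathrm{Step}(m)$ once. Otherwise we call $\mathrm{Step}(L)$, which advances the entire state, $m/L$ times. The same procedure applies to $H_0$, with $\Lambda$ replaced by the torus.

The interior values at most times are never formed, so the scalar products must be found indirectly. Let

$$G(z)=(1-2zH+z^2)^{-1}=\sum_{t\ge0}z^tU_t(H),$$

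let $G_0$ be the same series for $H_0$, and put $E=H-H_0$. The resolvent identity gives

$$\langle v,Gv\rangle=\langle v,G_0v\rangle+2z\,\langle G_0v,\,EGv\rangle . \tag{3}$$

If $u$ is supported in $\Lambda$, then by property 2 the vector $Eu$ is supported in $\Gamma_1$ and depends only on $u|_{\Gamma_1}$. The last term of Eq. (3) is thus a sum of $\tilde O(P)$ products of recorded power series. Through degree $m$ it costs $\tilde O(Pm)$.

For the first term we introduce the autocorrelations

$$\rho^\alpha_{\alpha'}(y)=\sum_xv_\alpha(x)\,v_{\alpha'}(x+y),$$

where $\alpha,\alpha'$ label the unknowns at a site. Translation invariance gives

$$\langle v,U_t(H_0)v\rangle=\sum_{\alpha=1}^q\big(U_t(H_0)\rho^\alpha\big)_\alpha(0).$$

Only $|y|\le rm$ is needed, and convolutions on the cubes meeting $\Gamma_m$ give these values in $\tilde O(Pm)$ operations. The right side is then recorded by our procedure applied to $H_0$ with $\Gamma=\{0\}$.

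It remains to consider rounding. We perform all convolutions exactly, by fast integer multiplication, and round their results. On $[-1/2,1/2]$ we have $|U_t|\le2/\sqrt3$. The blocks of $M^t$ are of the form $\pm U_{t'}(H)$, so $\|M^t\|\le3$, and likewise $\|M_0^t\|\le3$.

In exact arithmetic each stage, and each record, is a restriction of a power of $M$. Let $e(s)(1+\|w\|)$ bound the errors of $\mathrm{Step}(s)$ and of the kernel at scale $s$ on any input $w$. As long as $e(s)\le1$,

$$e(2s)\le C\,e(s)+N^{O(1)}2^{-b}.$$

There are only $\log_2L$ doublings, so $e(L)\le N^{O(1)}2^{-b}$. The errors of successive calls of $\mathrm{Step}(L)$ add up, each amplified by at most $3$. Equation (3) loses a further polynomial factor. ∎

Since $2T_t=U_t-U_{t-2}$ for $t\ge1$, the lemma gives the same data for $T_t$.

## III Implementation of the eigenvalue search and convergence

We begin with exact arithmetic. A Krylov sequence does not see multiplicities. We remove them by a perturbation that preserves the lattice structure.

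**Proposition 2.** *Let $H$ be a lattice matrix with $\|H\|\le3/4$. Suppose that $\Lambda$ lies in a cube of side $L/2$ and that $r+1\le L/4$. Then all eigenvalues of $H$ can be computed within $\varepsilon<1$ in an expected number $\tilde O(NP)$ of operations.*

*Proof.* Let $S$ be the shift by $(r+1)e_1$, and let $J$ be the restriction of $S+S^{-1}$ to $\Lambda$. Let $\Sigma$ be the set of $x\in\Lambda$ with $x+(r+1)e_1\notin\Lambda$; it lies in $\Gamma_1$. Put

$$H'=H+\frac{\varepsilon}{16}\,(J+X),$$

where $X$ is diagonal and supported on $\Sigma$. This is a lattice matrix of perimeter $\tilde O(P)$.

No eigenvector $y$ of $H'$ vanishes on $\Sigma$. Indeed, choose a site $x$ with $y(x)\ne0$ whose first coordinate is maximal. If $x\notin\Sigma$, the eigenvalue equation at $x+(r+1)e_1$ reduces to $y(x)=0$, a contradiction.

Now choose $X$ so that the number of distinct eigenvalues is maximal, and suppose that one of them is multiple. Its eigenspace does not vanish at some unknown on $\Sigma$. A small increase of the corresponding entry of $X$ moves one eigenvalue to first order and leaves the others of that eigenspace fixed. This contradicts maximality. Hence the discriminant of the characteristic polynomial of $H'$ is a nonzero polynomial in $X$, of degree less than $N^2$.

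Draw the entries of $X$ and of a vector $v$ independently from $4N^2$ equally spaced values in $(0,1]$. By the Schwartz–Zippel lemma, with probability at least $1/2$ the eigenvalues $\theta_j$ of $H'$ are simple and $v$ is orthogonal to none of the unit eigenvectors $y_j$. Moreover $\|H'-H\|\le3\varepsilon/16$, so $|\theta_j|<1$. The function

$$\sum_tz^t\langle v,U_t(H')v\rangle=\sum_j\frac{\langle v,y_j\rangle^2}{1-2\theta_jz+z^2}$$

then has a reduced denominator of degree exactly $2N$.

Lemma 1 gives the first $4N$ coefficients in $\tilde O(NP)$ operations. Fast Padé approximation [17] gives the denominator in $\tilde O(N)$ operations. If its degree is less than $2N$, we draw again.

The zeros of the denominator lie on the unit circle, and their real parts are the $\theta_j$, each taken twice. All zeros of a polynomial of degree $\nu$ whose zeros lie in the unit disc can be approximated within $2^{-b}$ in $O(\nu\log^2\nu\,(\log^2\nu+\log(\nu b)))$ operations [18]. We compute them within $\varepsilon/2$ and apply Weyl's inequality to $H'-H$. ∎

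In finite precision we replace the Padé step by a count. Assume $\|H\|,\|H_0\|\le1/2$, and write the eigenvalues of $H$ as $\cos\varphi_j$ with $\pi/3\le\varphi_1\le\dots\le\varphi_N\le2\pi/3$.

**Proposition 3.** *Let $a\in[\pi/3,2\pi/3]$, $D\ge1$, $0<\varepsilon\le1/4$ and $\tau=\varepsilon/N$. In $\tilde O(DNP/\varepsilon)$ bit operations one can compute numbers $\hat\varphi_j$ such that the following hold with probability at least $1-\delta$.*

*(a) $\sum_j|\hat\varphi_j-\min(\varphi_j,a)|\le\varepsilon$.*

*(b) If no interval of length $\tau$ in $[0,a+\varepsilon]$ contains more than $D$ angles, each term of this sum is at most $\tau$.*

*(c) Under the hypothesis of (b), every $\varphi_j<a$ that is farther than $10\tau$ from $a$ and from the other angles is obtained to any accuracy $\eta$. So is the restriction of its unit eigenvector to $\Gamma_1$, up to sign.*

*Proof.* Let $\mathcal N(\varphi)=\#\{j:\varphi_j\le\varphi\}$ be the staircase function. For $\varphi,\psi\in[0,\pi]$ put

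$$F_\sigma(\varphi,\psi)=\frac\varphi\pi+\frac2\pi\sum_{t\ge1}e^{-\sigma^2t^2/2}\,\frac{\sin t\varphi}{t}\,\cos t\psi .$$

As a function of $\psi$, this is the even periodic extension of $1_{\psi\le\varphi}$ convolved with a Gaussian of width $\sigma$. Therefore

$$0\le F_\sigma\le1,\qquad|F_\sigma(\varphi,\psi)-1_{\psi\le\varphi}|\le e^{-(\varphi-\psi)^2/2\sigma^2}. \tag{4}$$

Choose $I$ with $2^I$ comparable to a large multiple of $\tau^{-1}\sqrt{\log8N}$. Let $g$ run over the multiples of $\beta=\pi2^{-I-2}$ in $[0,a]$. We decompose $F_{2^{-I}}=\sum_{i=0}^If_i$, where $f_0=F_1$ and $f_i=F_{2^{-i}}-F_{2^{1-i}}$. Equation (4) gives

$$f_i(g,\varphi_j)^2\le4\exp\!\big(-4^{i-1}(g-\varphi_j)^2\big). \tag{5}$$

For $i=0$ this follows from $|f_0|\le1$ and $|g-\varphi_j|\le2\pi/3$.

*The estimator.* We need the traces of the matrices $X_i=f_i(g,\arccos H)$. Up to an error smaller than any prescribed inverse power of $N/\varepsilon$, $X_i$ is a combination of the $T_t(H)$ with $t\le m_i=\tilde O(2^i)$. By Eq. (2), the diagonal blocks of this polynomial on $\Lambda\setminus\Gamma_{m_i}$ equal those of the same polynomial in $H_0$. Lemma 1 computes them.

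We estimate the rest of the trace by averaging $\langle v,X_iv\rangle$ over

$$R_i=\big\lceil RD\,(1+2^{-i}/\tau)\big\rceil$$

independent vectors of random signs on $\Lambda\cap\Gamma_{m_i}$. Here $R$ is a large multiple of $I+1$. By Lemma 1 the total cost is $\sum_iR_i\,\tilde O(2^iP)=\tilde O(DNP/\varepsilon)$. We average the moments first, and one FFT for each $i$ then evaluates the estimate at all $g$.

Each sample is unbiased and has variance at most $2\operatorname{tr}X_i^2$. By Eq. (5), the estimate of $\sum_jF_{2^{-I}}(g,\varphi_j)$ has variance at most

$$V(g)=\sum_{i=0}^I\frac8{R_i}\sum_j\exp\!\big(-4^{i-1}(g-\varphi_j)^2\big).$$

We repeat the procedure $O(\log(1/\beta\delta))$ times and take the median $Y(g)$. By the Chebyshev and Hoeffding inequalities, with probability at least $1-\delta/2$ we have for all $g$

$$\Big|Y(g)-\sum_jF_{2^{-I}}(g,\varphi_j)\Big|\le2\sqrt{V(g)}+\frac18 . \tag{6}$$

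The term $1/8$ covers truncation and rounding. Let $\hat{\mathcal N}(g)$ be the integer nearest to $Y(g)$, and set

$$\hat\varphi_j=\beta\,\#\{g:\hat{\mathcal N}(g)<j\}. \tag{7}$$

*Part (a).* Put $W(g)=\sum_j\exp(-4^I(g-\varphi_j)^2/2)$. By Eqs. (4) and (6),

$$|Y-\mathcal N|\le2\sqrt V+W+\tfrac18 .$$

If the right side is less than $1/2$, then $\hat{\mathcal N}=\mathcal N$. Otherwise $|\hat{\mathcal N}-\mathcal N|$ is at most twice the right side, and $2\sqrt V+W\ge3/8$. Distinguishing whether $W\ge2\sqrt V$ or not, we find in all cases

$$|\hat{\mathcal N}-\mathcal N|\le120\,(V+W).$$

Summing the Gaussians over the grid gives

$$\beta\sum_gV(g)\le\frac{40(I+1)\,\varepsilon}R,\qquad\beta\sum_gW(g)\le4N2^{-I}.$$

Our choices of $R$ and $I$ thus yield $\beta\sum_g|\hat{\mathcal N}-\mathcal N|\le\varepsilon/2$.

With $\mathcal N$ in place of $\hat{\mathcal N}$, Eq. (7) gives $\min(\varphi_j,a)$ within $\beta$. Changing one value of the staircase by one unit changes at most one $\hat\varphi_j$, and changes it by $\beta$. The total error is therefore at most $\varepsilon/2+N\beta\le\varepsilon$.

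*Part (b).* The angles in $[0,a+\varepsilon]$ contribute $O(D(1+2^{-i}/\tau))$ to the inner sum of $V(g)$. The others contribute at most $N\exp(-4^{i-1}\varepsilon^2)\le2^{-i}/\tau$. Hence $V(g)=O((I+1)/R)$, and we may assume $V(g)\le1/256$.

Put $\ell=2^{-I}\sqrt{2\log8N}$. By Eq. (4), the sum in Eq. (6) lies between $\mathcal N(g-\ell)-1/8$ and $\mathcal N(g+\ell)+1/8$. The three errors add up to $3/8$, so rounding gives

$$\mathcal N(g-\ell)\le\hat{\mathcal N}(g)\le\mathcal N(g+\ell).$$

Each error in Eq. (7) is then at most $\ell+\beta\le\tau$.

*Part (c).* Consider all $j$ for which $\hat\varphi_j$ is farther than $8\tau$ from $a$ and from the other computed angles. By (b), these include all the levels in question. Let $g_\pm$ be the multiples of $\beta$ nearest to $\hat\varphi_j\pm4\tau$. Then $\varphi_j$ is the only angle between $g_-$ and $g_+$, and every angle is at least $2\tau$ away from both. By Eq. (4),

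$$\Pi_j=F_\sigma(g_+,\arccos H)-F_\sigma(g_-,\arccos H)$$

is within $2e^{-2\tau^2/\sigma^2}$ of the projection on the eigenvector $y_j$. Any accuracy is reached with $1/\sigma=\tilde O(1/\tau)$.

Draw one vector $v$ with independent entries uniform on $[-1,1]$. Every $y_j$ has an entry of modulus at least $N^{-1/2}$. With probability at least $1-\delta/2$, it follows that $|\langle v,y_j\rangle|\ge\delta N^{-3/2}/2$ for all $j$.

Lemma 1 with $m=\tilde O(1/\tau)$, followed by FFTs in $t$, gives $\langle v,\Pi_jv\rangle$, $\langle v,H\Pi_jv\rangle$ and $\Pi_jv|_{\Gamma_1}$ for all $j$ at once. The quotient of the second by the first approximates $\cos\varphi_j$. The third, divided by the square root of the first, approximates $\pm y_j|_{\Gamma_1}$. These divisions lose only a polynomial factor in accuracy. ∎

We now return to finite elements. The basis is not orthogonal, and $B^{-1}A$ is not local. We therefore pass to an approximately orthonormal basis by a polynomial transformation.

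**Lemma 4.** *Let $K$ and $\tilde B$ be lattice matrices with the same $\Lambda$, $\Gamma$ and $r$. Assume $0\le\tilde B\le K$ and $\kappa^{-1}\le K\le1$, and the same for their translation-invariant parts. For $0<\eta<1$ there is a lattice matrix $H$, with $\|H\|,\|H_0\|\le1/2$, that is within $\eta$ of*
$$Z=\tfrac12K^{-1/2}\tilde BK^{-1/2}.$$
*Its range, its perimeter and the cost of computing it are at most $r$, $P$ and $\tilde O(P)$, respectively, times a polynomial in $\kappa\log(2/\eta)$.*

*Proof.* The coefficients of the series $x^{-1/2}=\sum_ic_i(1-x)^i$ lie in $(0,1]$. Let $Q$ be its truncation at degree $\ell=\lceil\kappa\log(\kappa/\eta)\rceil$. On $[\kappa^{-1},1]$ we have $1-\eta\le x^{1/2}Q(x)\le1$. Put

$$H=\tfrac12\,Q(K)\,\tilde B\,Q(K).$$

Then $H=OZO$ with $O=K^{1/2}Q(K)$ and $1-\eta\le O\le1$. Since $\|Z\|\le1/2$, the norm estimates follow, and the same argument applies to $H_0$. The range of $H$ is $(2\ell+1)r$. Only its rows in $\Gamma_{2\ell+1}$ differ from those of $H_0$, and each is computed locally. ∎

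*Proof of Theorem 1.* We assign each node to the grid cell that contains it and take the cells as sites. Put

$$K=\frac{h^{2-d}A+h^{-d}B}{C_0},\qquad\tilde B=\frac{h^{-d}B}{C_0}. \tag{8}$$

Cells with fewer than $q$ unknowns are filled with uncoupled dummy unknowns, on which $K=1$ and $\tilde B=0$. The usual element estimates give the hypotheses of Lemma 4 with constant $C_0$ and $\kappa$. The order of the matrices is $O(N)$. We take $L=\tilde O(1/h)$, large enough for Proposition 2. A Lipschitz boundary meets $O((sh)^{1-d})$ cubes of side $sh$, so $P=\tilde O(N^{1-1/d})$.

Apart from the dummy zeros, the eigenvalues of $Z$ are

$$\cos\varphi_j=\frac1{2(1+h^2\lambda_j)}. \tag{9}$$

On bounded intervals of $h^2\lambda$, the angle $\varphi$ increases with $\lambda$, its derivative is comparable to $h^2$, and it stays away from the dummy angle $\pi/2$. Thus an error $\varepsilon/N$ in $\varphi$ is an error of order $\varepsilon\Delta$ in $\lambda$.

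We apply Lemma 4 with a tolerance much smaller than $\varepsilon/N$, and in (iii) much smaller than $\eta\varepsilon h^2/N$. Part (i) follows from Proposition 2 with accuracy $c\varepsilon/N$, for a small constant $c$. Parts (ii) and (iii) follow from Proposition 3 with parameter $c\varepsilon$. There we take for $a$ the angle that corresponds to twice the upper bound of the spectrum, and $D=1$ in (ii).

Finally, a unit eigenvector of $H$ is within $O(\|H-Z\|/\text{gap})$ of one of $Z$. An eigenvector $y$ of $Z$ gives the solution $K^{-1/2}y\approx Q(K)y$ of Eq. (1), with known norm. Its values near the boundary depend only on $y$ in a layer of polylogarithmic width, which we include in $\Gamma$. ∎

If a fixed fraction of the levels is isolated, the boundary values in (iii) consist of order $N^{2-1/d}$ numbers. For fixed $\varepsilon$ and polylogarithmic $D$, the cost of that task is therefore optimal up to logarithms.

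## IV Application to the acoustic stadium

With linear elements, the upper part of the discrete spectrum shows the systematic deviation found in [1]. The algorithm above tolerates polylogarithmically many unknowns per cell. We can therefore remove this deviation by raising the degree of the elements, without changing the exponent of the cost.

Let $\Omega$ be a bounded planar Lipschitz domain whose boundary consists of finitely many regular analytic arcs, each carrying a Neumann or a Dirichlet condition. We assume that the parametrisations are analytic on closed intervals and can be evaluated to $b$ bits in $b^{O(1)}$ bit operations. This covers the stadium, its quarter with any choice of conditions on the symmetry lines, polygons, and cavities with obstacles.

Let $\mu_1\le\mu_2\le\cdots$ be the exact eigenvalues. Their mean spacing is $4\pi/|\Omega|$. Constants may now depend on $\Omega$.

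**Theorem 2.** *Let $0<\varepsilon<1$.*

*(i) Each of $\mu_1,\dots,\mu_n$ can be computed within $\varepsilon$ in an expected number $\tilde O(n^{3/2})$ of exact arithmetic operations.*

*(ii) In $\tilde O(n^{3/2}/\varepsilon)$ bit operations one can compute numbers $\hat\mu_j$ with $\frac1n\sum_{j\le n}|\hat\mu_j-\mu_j|\le\varepsilon$.*

*(iii) Suppose that no interval of length $\varepsilon$ in $[0,C_\Omega n]$ contains more than $D$ eigenvalues. Then $\tilde O(Dn^{3/2}/\varepsilon)$ bit operations give each of $\mu_1,\dots,\mu_n$ within $\varepsilon$. Those farther than $\varepsilon$ from their neighbours are obtained to any accuracy $\eta$.*

*Parts (ii) and (iii) fail with probability at most $\delta$.*

*Proof.* Comparison with the Dirichlet problem on an inscribed square gives $\mu_n\le Cn$. We choose a sufficiently small $h$, with $h^{-2}$ comparable to $n$ and $\mu_n\le h^{-2}/2$.

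In the Appendix we construct a conforming space of degree $p$ that is periodic outside a strip of width $O(h)$ and has $O(p^3)$ unknowns per cell. For $p\ge C\log(1/h)$ its eigenvalues $\lambda_j$ and matrices satisfy

$$0\le\lambda_j-\mu_j\le h^{-C}e^{-cp}\qquad\text{if }\mu_j\le4h^{-2}, \tag{10}$$

$$p^{-C}\le A+h^{-2}B\le p^C. \tag{11}$$

For the remaining indices, $\lambda_j\ge\mu_j>4h^{-2}$.

Take $p$ to be a large multiple of $\log(n/\varepsilon)$, or of $\log(n/\varepsilon\eta)$ in (iii). Then the error in Eq. (10) is negligible. The matrices of Eq. (8), with $C_0=p^C$, satisfy Lemma 4 with $\kappa=p^{O(1)}$. Their order is $\tilde O(n)$ and their perimeter is $\tilde O(\sqrt n)$.

We now argue as for Theorem 1, taking for $a$ the angle that Eq. (9) assigns to $h^2\lambda=1$. The hypothesis of Proposition 3(b) involves only eigenvalues below $2h^{-2}$, which fixes $C_\Omega$. ∎

The cost per level is thus $\tilde O(k)$, against $O(k^2)$ for the methods of [6, 7], and the domain need not be star-shaped.

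Part (ii) already determines the nearest-neighbour spacing distribution. The $n-1$ computed spacings differ from the exact ones by at most $2\varepsilon n$ in total. The two empirical distributions are therefore within $O(\varepsilon)$ in Wasserstein distance, whatever the degeneracies of the spectrum. The hypothesis in (iii) is expected to hold with $D=O(\log n)$ for both GOE and Poisson statistics, but we do not prove this for the stadium.

## V Conclusions

We have shown that the complete spectrum of a planar finite element problem on a mesh with periodic interior costs $\tilde O(N^{3/2})$ operations. Up to logarithms, this is the cost of one nested dissection factorisation. The same exponent holds for the exact eigenvalues of piecewise analytic domains with Neumann, Dirichlet or mixed conditions.

Two limitations remain. First, without a bound on clusters, finite precision gives the average error, and we control every individual error only in exact arithmetic. Second, the hidden powers of the logarithms are large. We have not implemented the algorithm and make no claim about its speed at moderate sizes.

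Sections II and III use only symmetry, locality, periodicity in the interior and the conditioning of Eq. (8). They therefore apply equally to elastic bodies and to periodic media.

## Appendix: Eigenvalues of the high order elements

In this appendix we derive Eqs. (10) and (11). The construction is the usual $hp$ method [19]; we need its dependence on $h$ and $p$. The end points of the arcs will be called corners.

**The mesh.** We start from a triangulation as in Section I, whose boundary nodes lie on $\partial\Omega$ and include the corners. The quadtree method of [20] provides one in $\tilde O(h^{-2})$ operations. We apply it to an inscribed polygon with sides of order $h$, refine all squares to side at most $h$, and move the added boundary nodes by $O(h^2)$ onto the arcs.

Let $\xi_1,\xi_2,\xi_3$ be barycentric coordinates on a reference triangle $\hat T$. Suppose that the side $\xi_3=0$ of an element is the chord of an arc

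$$\gamma(s)=(1-s)\gamma(0)+s\gamma(1)+s(1-s)g(s).$$

We then add $\xi_1\xi_2\,g(\xi_2)$ to the affine map of that element. The function $g$ is holomorphic and $O(h^2)$ in a fixed neighbourhood of $[0,1]$, and the other two sides are unchanged.

A triangle with a corner at $\xi_1=1$ is cut along the lines $1-\xi_1=2^{-i}$, $i=1,\dots,p$, and each trapezoid is divided by a diagonal. This keeps the mesh conforming and adds $O(p)$ elements.

Every element $T$ is now the image of $\hat T$ under a map $F_T$. After translation and division by $\operatorname{diam}T$, these maps are uniformly bounded and holomorphic near $\hat T$, with uniformly invertible Jacobians. An element either touches a corner and has diameter $O(h2^{-p})$, or lies at distance at least $c\operatorname{diam}T$ from all corners.

**The basis.** We use continuous functions $v$ that vanish on the Dirichlet arcs and for which each $v\circ F_T$ is a polynomial of degree $p$. On $\hat T$ we take as basis:

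- the node functions $\xi_i$;
- the side functions $\xi_i\xi_j\,\mathcal L_l(\xi_j-\xi_i)$ for $l\le p-2$, where the $\mathcal L_l$ are the Legendre polynomials;
- an $L^2$-orthonormal basis of the polynomials that vanish on $\partial\hat T$.

Each basis function is assigned to the cell containing the centre of its node, side or triangle, with periodic conventions in the interior. The integrands of $A$ and $B$ are polynomials times uniformly analytic functions, so Gauss quadrature gives each entry to $b$ bits in $(pb)^{O(1)}$ operations.

By Markov's inequality, the following norms of a polynomial on $\hat T$ are equivalent up to factors $p^{O(1)}$: the Euclidean norm of its coefficients and its $L^2$, $L^\infty$ and $H^1$ norms. The coefficients of a node or side depend only on the trace there, and are bounded by $p^{O(1)}$ times the supremum of that trace. Recall also that the Dirichlet integral is scale invariant in the plane.

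**Conditioning.** The quadratic form in Eq. (11) is $\|\nabla v\|^2+h^{-2}\|v\|^2$. The upper bound follows by summing over the elements.

For the lower bound, on an element of diameter comparable to $h$ we have $\sup_T|v|\le p^{O(1)}h^{-1}\|v\|_{L^2(T)}$. On any element the oscillation of $v$ is at most $p^{O(1)}\|\nabla v\|_{L^2(T)}$. Each of the $O(p)$ smaller elements is joined to one of diameter comparable to $h$ by a chain of $O(p)$ elements. Therefore

$$\sum_T\sup_T|v|^2\le p^{O(1)}\big(\|\nabla v\|^2+h^{-2}\|v\|^2\big),$$

which proves Eq. (11). The same estimates hold for the periodic mesh on the torus.

**Approximation.** Let $u$ be a normalised eigenfunction with eigenvalue $\mu\le4h^{-2}$. By Gröger's theorem [21], there is $s>2$ such that $1-\nabla^2$, with our boundary conditions, is an isomorphism from $W^{1,s}$ onto the dual of $W^{1,s'}$, where both spaces carry the Dirichlet condition. This dual contains $L^2$. Hence $\|u\|_{W^{1,s}}\le Ch^{-2}$, and the same bound holds for the Hölder norm of exponent $1-2/s$.

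On an element touching a corner, we approximate $u$ by its value at the corner. By the bounds just obtained, the errors in $L^\infty(\hat T)$ and $H^1(\hat T)$ are at most $Ch^{-2}2^{-p(1-2/s)}$.

On any other element we use analytic regularity. Solutions of $\nabla^2u+\mu u=0$ are analytic up to an analytic arc carrying a homogeneous Dirichlet or Neumann condition. The constants in the Cauchy estimates depend only on bounds for $\mu$ and for the arc [22]. After dilation by $1/\operatorname{diam}T$ these bounds are uniform, because $\mu(\operatorname{diam}T)^2\le C$ and the corners stay at distance at least $c$. Thus on $T$

$$|\partial^\nu u|\le C^{|\nu|+1}\,\nu!\,(\operatorname{diam}T)^{-|\nu|}\sup_\Omega|u| .$$

The function $u\circ F_T$ is therefore holomorphic and $O(h^{-2})$ in a fixed neighbourhood of $\hat T$. Polynomials of degree $p$ approximate it in $C^1(\hat T)$ within $Ch^{-2}e^{-cp}$ [23].

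The traces of neighbouring approximations differ by at most $Ch^{-2}e^{-cp}$, and the same bound holds for the traces on Dirichlet sides. For each shared node or side we keep the coefficients from one adjacent element, and on Dirichlet nodes and sides we set them to zero. This changes each approximation by at most $p^{O(1)}h^{-2}e^{-cp}$. We obtain a conforming function $v$ with

$$\|u-v\|_{H^1(\Omega)}\le h^{-C}e^{-c'p}.$$

There are $O(h^{-2})$ orthonormal eigenfunctions with $\mu\le4h^{-2}$. Extending the map $u\mapsto v$ linearly to their span loses a factor $O(h^{-1})$. For $p\ge C\log(1/h)$ this map is injective, and it changes Rayleigh quotients by at most $h^{-C}e^{-c'p}$, with a larger $C$. The min-max principle then gives Eq. (10).
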